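\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\bar\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimM}{\overline{\dim}_{\mathrm M}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}

\title{Possible blow-up sets in chemotaxis systems with heterogeneous logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We determine how large the blow-up set of a classical solution to
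\begin{align*}
 u_t=\Delta u-\nabla\cdot(u\nabla v)+\kappa u-\mu u^2,\qquad 0=\Delta v-v+u
\end{align*}
in a smoothly bounded domain $\Om\subset\R^n$, $n\ge2$, can be when $\kappa$ and $\mu\ge 0$ may vary in space and time. The part of the blow-up set on which $\mu\ge m\in(0,1)$ has upper Minkowski dimension at most
\[
 n-\frac{2}{1-m},
\]
and it is empty if this number is negative. The bound is optimal: every compact subset of $\Om$ of smaller Assouad dimension is exactly the blow-up set of a positive solution, for a H\"older continuous, time-dependent coefficient $\mu$ arbitrarily close to $m$. Hence the critical damping for collapse onto a $d$-dimensional submanifold or self-similar fractal is $\frac{n-d-2}{n-d}$.
\end{abstract}

\section{Introduction}
Chemotactic attraction gathers cells into aggregates, whereas competition removes them fastest where they are densest. When attraction prevails and the density becomes unbounded, one would like to know the geometry of the singularity. Must it consist of isolated points, or can cells collapse onto filaments or even more irregular sets? And how does the answer depend on the local strength of competition?

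We study these questions for the system
\begin{subequations}\label{system}
\begin{align}
 u_t&=\Delta u-\nabla\cdot(u\nabla v)+\kappa(x,t)u-\mu(x,t)u^2&&\text{in }\Om\times(0,T),\label{system:u}\\
 0&=\Delta v-v+u&&\text{in }\Om\times(0,T),\label{system:v}\\
 \partial_\nu u&=\partial_\nu v=0&&\text{on }\partial\Om\times(0,T)
\end{align}
\end{subequations}
in a smooth bounded domain $\Om\subset\R^n$, $n\ge 2$, with $T<\infty$. By a classical solution we mean a pair of nonnegative functions $u\in C^0(\Ombar\times[0,T))\cap C^{2,1}(\Ombar\times(0,T))$ and $v\in C^{2,0}(\Ombar\times(0,T))$ satisfying \eqref{system}. Its blow-up set is the compact set
\[
 \mc B:=\{x\in\Ombar\mid u(x_j,t_j)\to\infty\text{ for some sequence }(x_j,t_j)\to(x,T)\}.
\]

\textbf{Logistic damping and the occurrence of blow-up.}
For constant coefficients, Tello and Winkler \cite{TW} proved global boundedness if $\mu>\frac{n-2}n$, and global existence persists at $\mu=\frac{n-2}{n}$ when $n\ge3$ \cite{KS}. For a simplified signal equation, Fuest \cite{F21} found radial blow-up if $\mu<\frac{n-4}n$. More recently, Liu, Wang and Zhou \cite{LWZ} constructed radial solutions in $\R^3$, with Newtonian signal, which blow up at the origin for any $\mu<\frac13$. They also indicate an extension to $\mu<\frac{n-2}n$ in $\R^n$.

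\textbf{Heterogeneous environments.}
Coefficients depending on both space and time have been studied with regard to global existence, persistence and spreading, for instance in \cite{IS,SS}. In the plane, blow-up is possible if $\mu$ vanishes suitably at the center of a disc \cite{F20}. Our starting point is the theorem of Black, Fuest, Lankeit and Mizukami \cite{BFLM} that for $n=2$ and continuous time-independent coefficients, $\mc B$ is contained in the zero set of $\mu$. A fully parabolic counterpart is given in \cite{FLM}.

\textbf{The size of the blow-up set.}
In planar domains and without source terms, $\mc B$ is finite \cite{SeSu}. This fails in $\R^3$, where the undamped system has axisymmetric solutions blowing up along one or several circles \cite{HNS,BDPM}. We are not aware of an earlier bound on the dimension of $\mc B$ in terms of the damping, nor of a Keller--Segel solution with a fractal blow-up set.

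To state our results, let $N(K,r)$ be the least number of balls of radius $r$ covering $K$. The upper Minkowski dimension is $\dimM K=\limsup_{r\to0}\log N(K,r)/\log\frac1r$. The Assouad dimension $\dimA K$ is the infimum of all $D$ for which there is $C>0$ with $N(K\cap B_\sigma(x),r)\le C(\sigma/r)^D$ for all $x$ and all $0<r\le\sigma$. One has $\dim_{\mathrm H}K\le\dimM K\le\dimA K$. The three numbers coincide for Ahlfors regular sets, such as compact submanifolds and self-similar sets with the open set condition \cite{Fraser}.

Our first result restricts the blow-up set of every solution.

\begin{thm}\label{th:upper}
Let $n\ge2$, $0\le\mu\in C^0(\Ombar\times[0,T])$ and $\kappa\in C^0(\Ombar\times[0,T))$ with $\int_0^T\|\kappa(\cdot,t)\|_{L^\infty(\Om)}\dd t<\infty$. Let $(u,v)$ be a classical solution of \eqref{system}, and let $K\subset\mc B$ be a nonempty compact set with $m:=\min_{K}\mu(\cdot,T)>0$. Then
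\[
 m\le\frac{n-2}{n}\qquad\text{and}\qquad \dimM K\le n-\frac2{1-m}.
\]
\end{thm}

The second shows that below this dimension the blow-up set can be prescribed at will.

\begin{thm}\label{th:lower}
Let $n\ge3$ and $0\le\mu_0\in C^0(\Ombar)$. Let $K\subset\Om$ be a nonempty compact set such that $m:=\max_K\mu_0<1$ and
\[
 \dimA K<n-\frac2{1-m}.
\]
In each of the following two senses, there exist $T>0$, $\gamma>2$, $C>0$ and a positive classical solution of \eqref{system} with
\begin{equation}\label{profile}
 \frac1C\le\big(T-t+\dist(x,K)^\gamma\big)\,u(x,t)\le C\qquad\text{in }\Ombar\times[0,T),
\end{equation}
and hence with $\mc B=K$.
\begin{enumerate}
\item[(i)] Given $\kappa\in C^0(\Ombar)$ and $\eps>0$, there is such a solution for some $\mu\in C^0(\Ombar\times[0,T])$ with $\mu_0\le\mu\le\mu_0+\eps$. If $\kappa$ is H\"older continuous, $\mu$ can be taken H\"older continuous in $\Ombar\times[0,T]$.
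\item[(ii)] If $\mu_0$ is smooth, for instance constant, there is such a solution for $\mu=\mu_0$ and some $\kappa\in C^0(\Ombar\times[0,T))$ with $|\kappa|\le C(T-t)^{\alpha-1}$, where $\alpha>0$.
\end{enumerate}
\end{thm}

Together they show that the Tello--Winkler threshold is the case $d=0$ of a general law, in which $n$ is replaced by the codimension of the singularity.

\begin{cor}\label{cor}
Let $n\ge3$, $\kappa\equiv0$ and $m\ge0$. Let $K\subset\Om$ be nonempty and compact with $\dimM K=\dimA K=d<n-2$.
\begin{enumerate}
\item[(i)] If $m>\frac{n-d-2}{n-d}$, then no classical solution with continuous $\mu\ge m$ blows up at all points of $K$.
\item[(ii)] If $m<\frac{n-d-2}{n-d}$, then for every $\eps>0$ the set $K$ is the blow-up set of a classical solution with H\"older continuous $\mu$ satisfying $m\le\mu\le m+\eps$.
\end{enumerate}
In particular, for $0<m<\frac{n-2}n$, every number in $[0,n-\frac2{1-m})$ is the Hausdorff dimension of a blow-up set for some such $\mu$, and no number larger than $n-\frac2{1-m}$ is.
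\end{cor}

\begin{rem}
Theorem~\ref{th:upper} covers boundary points and requires no symmetry. For $n=2$ it contains \cite[Theorem~1.1]{BFLM}. For $n=3$ and constant $\mu\in(0,\frac13)$ it gives $\dimM\mc B\le\frac{1-3\mu}{1-\mu}<1$. Thus arbitrarily weak quadratic damping excludes blow-up along circles, or along any other curve, although it does not exclude blow-up as such.
\end{rem}

\begin{rem}
In Theorem~\ref{th:lower} one coefficient depends on time and is constructed together with the solution. We do not know whether fractal blow-up sets occur when both coefficients are independent of time. We also leave open the critical dimension itself, and the case $\dimM K<n-\frac2{1-m}\le\dimA K$.
\end{rem}

\textbf{Main ideas.}
Put $p=\frac1{1-m}$ and drop diffusion and lower-order terms. Along characteristics, $1/u$ then decreases at the rate $1-m$, and $u^p\dd x$ is conserved. For a profile like \eqref{profile}, diffusion is negligible if $\gamma>2$. The final density belongs to $L^p$ if $\gamma p<n-\dim K$. Both can hold precisely below the critical dimension.

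The relation between Theorems~\ref{th:upper} and \ref{th:lower} resembles that between the Caffarelli--Kohn--Nirenberg theorem \cite{CKN} and Scheffer's examples for the Navier--Stokes inequality \cite{Scheffer}. The proof of Theorem~\ref{th:upper} starts from the $L^p$ estimate of \cite{TW}, which was localized for $n=2$ in \cite{BFLM}. It continues with an iteration in the spirit of \cite{CKN}, carried out in cylinders that follow a mollified flow, a device due to Vasseur \cite{Vasseur} (see also \cite{Yang}). For Theorem~\ref{th:lower}, we treat diffusion as a perturbation, as in \cite{LWZ}. We also work backwards from an ODE profile which is singular on $K$, as was done for wave and Schr\"odinger equations in \cite{CMZ,CHM}. The difficulty specific to our problem is that the nonlocal drift is as strong as the reaction and distorts $K$ at every scale.

\textbf{Plan of the paper.}
Section~\ref{sec:int} provides a localized space-time integral bound. The $\eps$-regularity criterion of Section~\ref{sec:eps} turns it into a covering estimate for $\mc B$ in Section~\ref{sec:count}. In Section~\ref{sec:back} we introduce a transport problem in reversed time and bound the displacement it produces. The key estimate of the construction, a bound for the velocity gradient without logarithmic loss (Lemma~\ref{lm:strain}), is proved in Section~\ref{sec:der}. Section~\ref{sec:lim} yields an approximate solution with H\"older continuous error, and Section~\ref{sec:concl} concludes.

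Throughout, $c$ and $C$ denote positive constants that may change from line to line, $f\approx g$ means $cg\le f\le Cg$, and $\avg$ denotes an integral mean.

\section{A localized space-time bound}\label{sec:int}
In Sections~\ref{sec:int}--\ref{sec:count} we adopt the hypotheses of Theorem~\ref{th:upper}. We fix $x_*\in K$ and $p>1$ with $p(1-m)<1$, and write $q:=p+1$. As $K\ne\emptyset$, the strong maximum principle gives $u>0$ for $t>0$.

Let $G\ge 0$ be the Neumann Green function of $-\Delta+1$ in $\Om$. We use the classical estimates (see \cite{Kras} for the pointwise ones)
\begin{equation}\label{green}
 G(x,y)\le C|x-y|^{1-n},\qquad|\nabla_x^kG(x,y)|\le C|x-y|^{2-n-k}\quad(k=1,2,3),
\end{equation}
and the boundedness of $f\mapsto\int_\Om G(\cdot,y)f(y)\dd y$ from $L^q(\Om)$ to $W^{2,q}(\Om)$. By $\mc M$ we denote the Hardy--Littlewood maximal operator, functions being extended by zero.

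\begin{lem}\label{lm:ineq}
We have $\sup_{t<T}\|u(\cdot,t)\|_{L^1(\Om)}<\infty$. Moreover, there are $T_0\in(0,T)$ and a neighbourhood $U$ of $x_*$ in $\Ombar$ such that $w:=\exp\big(-p\int_0^t\|\kappa\|_{L^\infty(\Om)}\big)u^p$ satisfies
\begin{equation}\label{wineq}
 w_t-\Delta w+\nabla\cdot(w\nabla v)+c\Big(\frac{|\nabla w|^2}w+u^q\Big)\le0\qquad\text{in }U\times[T_0,T).
\end{equation}
\end{lem}
\begin{proof}
The first claim follows by integrating \eqref{system:u}. Using $\Delta v=v-u$, we compute
\[
 (u^p)_t-\Delta u^p+\nabla\cdot(u^p\nabla v)+\frac{p-1}p\frac{|\nabla u^p|^2}{u^p}
 =(p-1-p\mu)u^q-(p-1)u^pv+p\kappa u^p.
\]
Here $v\ge0$, and $p-1-p\mu\le-c$ near $(x_*,T)$ because $p(1-m)<1$.
\end{proof}

\begin{lem}\label{lm:F}
There is a neighbourhood $U'\subset U$ of $x_*$ in $\Ombar$ such that
\[
 F:=1+\mc Mu+|\nabla v|+|\nabla^2v|\in L^q(U'\times(T_0,T)).
\]
\end{lem}
\begin{proof}
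Take $\zeta\in C_c^\infty(\R^n;[0,1])$ with $\zeta=1$ near $x_*$ and $\Ombar\cap\operatorname{supp}\zeta\subset U$, and let $f:=\zeta^nu$. If $\delta>0$ is small, then $\zeta\ge\zeta(x)/2$ on $B_{\delta\zeta(x)}(x)$. We split the Green representation of $\nabla v(x,t)$ into the integral over this ball and the remainder. By \eqref{green} and the mass bound,
\[
 \zeta^{n-1}|\nabla v|\le C\delta\,\mc Mf+C\delta^{1-n}.
\]
We multiply \eqref{wineq} by $\zeta^{nq}$, integrate by parts, and absorb the term containing $\nabla w$ by Young's inequality. Since $nq-2\ge np$,
\[
 \frac{\mathrm d}{\mathrm dt}\int_\Om\zeta^{nq}w+c\int_\Om f^q
 \le C\int_\Om f^p\big(1+\zeta^{n-1}|\nabla v|\big)
 \le C\delta\int_\Om f^q+C\delta^{1-n}\int_\Om f^p,
\]
where we used the maximal inequality in $L^q$. For small $\delta$ this shows that $u\in L^q(U_1\times(T_0,T))$, where $U_1$ is a neighbourhood of $x_*$ on which $\zeta=1$. The contribution of $u1_{U_1}$ to $F$ therefore lies in $L^q$. That of $u1_{\Om\setminus U_1}$ is bounded near $x_*$ by \eqref{green} and the mass bound.
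\end{proof}

\section{\texorpdfstring{An $\eps$-regularity criterion}{An epsilon-regularity criterion}}\label{sec:eps}
The following criterion needs smallness at one scale only. It allows a perturbed diffusion matrix, so that it can also be used at the boundary. We write $Q_\rho(y_0,t_0):=B_\rho(y_0)\times(t_0-\rho^2,t_0)$ and $Q_\rho:=Q_\rho(0,0)$.

\begin{lem}\label{lm:eps}
For every $\Lambda\ge1$ there is $\eps_0\in(0,\frac12)$ with the following property. Let $f>0$ be locally Lipschitz in $\bar B_2\times[-1,0)$, and suppose that $W:=f^p$ satisfies
\begin{equation}\label{Wineq}
 W_t-\nabla\cdot(A\nabla W-Wb)+\frac1\Lambda\Big(\frac{|\nabla W|^2}W+f^q\Big)\le0
\end{equation}
weakly in $Q_1$. Assume that $A$, $b$ and $h$ are measurable with
\[
 |A-I|\le\eps_0,\qquad|b(y,t)|\le h(t)+\Lambda\int_{B_2}\frac{f(y',t)}{|y-y'|^{n-1}}\dd y',\qquad\int_{-1}^0\Big(h^q+\int_{B_2}f^q\Big)\dd t\le\eps_0.
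\]
Then $f\le2^{10}$ in $Q_{1/8}$.
\end{lem}
\begin{proof}
If $\varphi\ge0$ is smooth and vanishes near the parabolic boundary of $Q_1$, then for $t<0$
\begin{equation}\label{lei}
\begin{split}
 \int\varphi W(\cdot,t)&+\frac1\Lambda\int_{-1}^t\!\int\varphi\Big(\frac{|\nabla W|^2}W+f^q\Big)\\
 &\le\int_{-1}^t\!\int\Big(W(\varphi_t+\Delta\varphi)+\big(\eps_0|\nabla W|+W|b|\big)|\nabla\varphi|\Big).
\end{split}
\end{equation}
For $(y_0,t_0)\in Q_{1/4}$ and $\rho\le\frac12$ define
\[
 E(\rho):=\rho^{2p-n}\bigg(\sup_{t_0-\rho^2<t<t_0}\int_{B_\rho(y_0)}W+\iint_{Q_\rho(y_0,t_0)}\Big(\frac{|\nabla W|^2}W+f^q\Big)\bigg).
\]
Young's convolution inequality gives $\|b\|_{L^q(Q_1)}\le C\eps_0^{1/q}$. Taking for $\varphi$ the square of a fixed cut-off function equal to $1$ on $Q_{3/4}$, and absorbing the term with $\nabla W$, we obtain
\begin{equation}\label{start}
 E(\tfrac12)+E(\tfrac14)\le C\eps_0^{p/q}.
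\end{equation}

\emph{Step 1: Smallness at all scales.} We claim that there is $\theta\in(0,\frac14)$ such that, for every sufficiently small $\eta\in(0,1)$ and all $\eps_0\le\eps_0(\eta)$,
\begin{equation}\label{claim}
 E(\theta^j/4)\le\eta\qquad\text{for all }j\ge0.
\end{equation}
By \eqref{start} we may assume $E(\frac12)+E(\frac14)\le\eta$. Suppose \eqref{claim} holds up to some $j$, and let $\rho=\theta^j/4$. Then $E(\sigma)\le C_\theta\eta$ for $\sigma\in[\rho,\frac12]$. Hence $\int_{B_\sigma(y_0)}f(\cdot,t)\le C_\theta\eta^{1/p}\sigma^{n-2}$ for these $\sigma$ and for $t\in(t_0-\rho^2,t_0)$. Summing over dyadic annuli, we find
\begin{equation}\label{drift}
 |b(y,t)|\le h_1(t)+\frac{C_\theta\eta^{1/p}}\rho+\Lambda\int_{B_{2\rho}(y_0)}\frac{f(y',t)}{|y-y'|^{n-1}}\dd y'\qquad\text{in }Q_\rho(y_0,t_0).
\end{equation}
Here $h_1(t):=h(t)+C\|f(\cdot,t)\|_{L^1(B_2)}$ satisfies $\|h_1\|_{L^q(-1,0)}\le C\eps_0^{1/q}$.

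Fix $a\in(p,q)$ with $\frac1a-\frac1q<\frac1n$. Convolution with $|y|^{1-n}$ maps $L^a$ to $L^q$ on bounded sets, and $L^a$ interpolates between $L^p$ and $L^q$. By scaling, and because $q>2$, it follows that
\[
 D:=\rho^{1-\frac{n+2}q}\|b\|_{L^q(Q_\rho(y_0,t_0))}\le C\eps_0^{1/q}+C_\theta\eta^{1/a}.
\]
In \eqref{lei} we now take $\varphi=\chi\Gamma$. Here $\Gamma$ is the backward heat kernel with pole at $(y_0,t_0+\theta^2\rho^2)$, and $\chi$ is a standard cut-off function for $Q_\rho(y_0,t_0)$ which equals $1$ on $Q_{\rho/2}(y_0,t_0)$. For $t\le t_0$, with constants independent of $\theta$,
\[
 |\varphi_t+\Delta\varphi|\le C\rho^{-n-2},\qquad|\nabla\varphi|\le C(\theta\rho)^{-n-1},\qquad\varphi\ge c(\theta\rho)^{-n}\ \text{ on }Q_{\theta\rho}(y_0,t_0).
\]
By H\"older's inequality, the integrals of $W$, $|\nabla W|$ and $W|b|$ over $Q_\rho(y_0,t_0)$ are at most $\rho^{n+2-2p}E(\rho)$, $\rho^{n+1-2p}E(\rho)$ and $\rho^{n+1-2p}E(\rho)^{p/q}D$, respectively. Therefore
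\[
 E(\theta\rho)\le C\theta^{2p}\eta+C_\theta\Big(\eps_0\eta+\eps_0^{1/q}\eta^{p/q}+\eta^{\frac pq+\frac1a}\Big).
\]
Since $\frac pq+\frac1a>1$, the right-hand side is at most $\eta$ if we choose first $\theta$, then $\eta$ and finally $\eps_0$ small. This proves \eqref{claim}. With $\theta$ now fixed, $E(\rho)\le C\eta$ and \eqref{drift} hold for all $\rho\le\frac14$ and all centers in $Q_{1/4}$.

\emph{Step 2: Boundedness.} Let $t_1\in(-\frac1{16},0)$ and $\omega(y,t):=\min\{\frac14-|y|,(t+\frac1{16})^{1/2}\}$. Suppose that the maximum of $\omega^2f$ over $\bar B_{1/4}\times[-\frac1{16},t_1]$ is at least $16$, and let it be attained at $(y_0,t_0)$. Then $\rho:=f(y_0,t_0)^{-1/2}\le\omega(y_0,t_0)/4$, and hence $f\le4\rho^{-2}$ on $Q_{2\rho}(y_0,t_0)$. By \eqref{drift}, $|b|\le h_1+C/\rho$ on $Q_\rho(y_0,t_0)$.

After parabolic rescaling we obtain a subsolution $\hat W$ of $\hat W_t=\nabla\cdot(\hat A\nabla\hat W-\hat W\hat b)$ in $Q_1$ with
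\[
 0\le\hat W\le4^p,\qquad\hat W(0,0)=1,\qquad\iint_{Q_1}\hat W\le C\eta,\qquad\|\hat b\|_{L^q((-1,0);L^\infty(B_1))}\le C.
\]
For uniformly elliptic $\hat A$ and such drifts with $q>2$, nonnegative subsolutions obey the local maximum estimate $\sup_{Q_{1/2}}\hat W\le C\|\hat W\|_{L^2(Q_1)}$, see \cite{AS}. Thus $1\le C\eta^{1/2}$ with $C$ independent of $\eta$, which is false for small $\eta$. Hence $\omega^2f<16$. As $t_1$ was arbitrary and $\omega\ge\frac18$ on $Q_{1/8}$, the lemma follows.
\end{proof}

\section{Counting blow-up points along the drift}\label{sec:count}
Lemma~\ref{lm:F} does not make $\nabla v$ small in enough parabolic cylinders. It does control the oscillation of $\nabla v$, however, and so we let the cylinders move.

We first remove the boundary by reflection. If $x_*\in\Om$, set $\pi(y):=x_*+y$. If $x_*\in\partial\Om$, take a smooth parametrization $P$ of $\partial\Om$ such that $P(0)=x_*$ and $DP(0)$ is isometric, and set
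\[
 \pi(y):=P(y_1,\dots,y_{n-1})-|y_n|\,\nu\big(P(y_1,\dots,y_{n-1})\big).
\]
In both cases $\pi$ maps a small ball $B_{\rho_*}$ onto a neighbourhood of $x_*$ in $U'$. The matrix $A:=((D\pi)^{\mathsf T}D\pi)^{-1}$ and $J:=(\det A)^{-1/2}$ are Lipschitz continuous, and $A(0)=I$. If $\psi$ is of class $C^2$ up to the boundary with $\partial_\nu\psi=0$, then $\nabla(\psi\circ\pi)$ is Lipschitz and $J\,(\Delta\psi)\circ\pi=\nabla\cdot(JA\nabla(\psi\circ\pi))$. Put
\[
 V:=A\nabla(v\circ\pi),\qquad W:=\mathrm e^{-C_0t}J\,(w\circ\pi),\qquad f:=W^{1/p}\approx u\circ\pi .
\]
For large $C_0$, inequality \eqref{wineq} shows that \eqref{Wineq} holds in $B_{\rho_*}\times(T_0,T)$ with some $\Lambda$ and with $b=V+A\nabla\log J$. The last summand is bounded. For $y\in B_{\rho_*/2}$ and $r<\rho_*/8$ we define
\[
 V_r(y,t):=\avg_{B_r(y)}V(\cdot,t),\qquad H(y,t):=\Big(\avg_{B_{2r}(y)}(F\circ\pi)^q(\cdot,t)\Big)^{1/q}.
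\]
All constants in this section are independent of $r$.

\begin{lem}\label{lm:osc}
We have $|V_r|+|\nabla V_r|\le CH$. Moreover, for $\tilde y\in B_r(y)$,
\[
 |V(\tilde y,t)-V_r(y,t)|\le CrH(y,t)+C\int_{B_{2r}(y)}\frac{f(y',t)}{|\tilde y-y'|^{n-1}}\dd y'.
\]
\end{lem}
\begin{proof}
The first claim follows from $|V|+|\nabla V|\le CF\circ\pi$. For the second we omit $t$ and write $H=H(y,t)$, $S:=\pi(B_r(y))$ and $S':=\pi(B_{2r}(y))$. Decompose $v=v_1+v_2$ with $v_1:=\int_{S'}G(\cdot,x)u(x)\dd x$, and let $V=V^{(1)}+V^{(2)}$ be the corresponding decomposition.

Every $x\in\Ombar$ with $|x-\pi(\tilde y)|<cr$ has a preimage $y'\in B_r(\tilde y)$ with $|y'-\tilde y|\le C|x-\pi(\tilde y)|$. In the boundary case one takes it on the same side of $\{y_n=0\}$ as $\tilde y$. Consequently $\dist(S,\Om\setminus S')\ge cr$, and \eqref{green} gives
\[
 |V^{(1)}(\tilde y)|\le C\int_{B_{2r}(y)}\frac{f(y')}{|\tilde y-y'|^{n-1}}\dd y',\qquad\text{whence}\qquad\avg_{B_r(y)}|V^{(1)}|\le CrH.
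\]
Next, $\|v_1\|_{W^{2,q}(\Om)}\le C\|u\|_{L^q(S')}\le Cr^{n/q}H$, so that $\avg_S(|\nabla v_2|+|\nabla^2v_2|)\le CH$. Again by \eqref{green},
\[
 |\nabla^3v_2|\le\frac Cr\inf_S\mc Mu\le\frac{CH}r\qquad\text{in }S.
\]
Any two points of $S$ are joined in $S$ by a path of length at most $Cr$. Hence $|\nabla v_2|+|\nabla^2v_2|\le CH$ in $S$. Since $\partial_\nu v_2=0$, the field $V^{(2)}$ is Lipschitz on $B_r(y)$ with constant $CH$, and the claim follows.
\end{proof}

\begin{lem}\label{lm:count}
If $\rho_*$ is small enough, then for all small $r>0$
\[
 \big|\{y\in B_{\rho_*/4}\mid\dist(y,\pi^{-1}(\mc B))<r/8\}\big|\le Cr^{2p}.
\]
\end{lem}
\begin{proof}
We enlarge $\Lambda$ so that it dominates the constant in Lemma~\ref{lm:osc}. We then take $\eps_0$ from Lemma~\ref{lm:eps} and shrink $\rho_*$ so that $|A-I|\le\eps_0$. Let $\eps>0$ be small and $r^2<T-T_0$.

By Lemmas~\ref{lm:F} and \ref{lm:osc}, $V_r\in L^1((T_0,T);C^1(B_{\rho_*/2}))$. For $y\in B_{\rho_*/4}$ we may thus solve $\partial_tX=V_r(X,t)$ backwards from $X(y,T)=y$. Let $\tau(y)$ be the infimum of all $\tau\ge T-r^2$ such that $X(y,\cdot)$ stays in $B_{\rho_*/2}$ on $[\tau,T]$ and
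\begin{equation}\label{stop}
 \int_\tau^TH^q(X(y,t),t)\dd t\le\eps r^{2-2q}.
\end{equation}
H\"older's inequality gives $\int_{\tau(y)}^TH(X(y,t),t)\dd t\le\eps^{1/q}$. For small $\eps$ we therefore have $|X-y|\le\rho_*/8$ and $\det D_yX\ge\frac12$ on $[\tau(y),T]$. In particular, equality holds in \eqref{stop} at $\tau=\tau(y)$ whenever $y$ belongs to $Z:=\{y\mid\tau(y)>T-r^2\}$. Since $y\mapsto X(y,t)$ is injective, a change of variables and Lemma~\ref{lm:F} yield
\[
 \eps r^{2-2q}|Z|\le\int_{T-r^2}^T\int_{\{\tau(y)<t\}}H^q(X(y,t),t)\dd y\dd t\le2\int_{T_0}^T\int_{B_{\rho_*/2}}H^q\le C.
\]
Thus $|Z|\le Cr^{2p}$.

Now let $y\in B_{\rho_*/4}\setminus Z$, write $t=T+r^2s$ and $X=X(y,t)$, and set $\hat f(\xi,s):=r^2f(X+r\xi,t)$. Then $\hat f$ satisfies \eqref{Wineq} in $Q_1$ with the matrix $A(X+r\xi)$ and the drift
\[
 \hat b(\xi,s)=r\big((V+A\nabla\log J)(X+r\xi,t)-V_r(X,t)\big).
\]
By Lemma~\ref{lm:osc}, $\hat b$ obeys the bound required in Lemma~\ref{lm:eps} with $h(s)=Cr^2H(X,t)+Cr$. By \eqref{stop},
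\[
 \int_{-1}^0\Big(h^q+\int_{B_2}\hat f^q\Big)\dd s\le C(\eps+r^q)\le\eps_0
\]
for small $\eps$ and $r$. Hence $\hat f$ is bounded in $Q_{1/8}$. Since $X(y,t)\to y$ as $t\to T$, the set $\pi(B_{r/8}(y))$ contains no blow-up point. So the set in the statement is contained in $Z$.
\end{proof}

\section{A transport problem in reversed time}\label{sec:back}
We turn to the construction, and the notation of the preceding sections is released except for $G$. Let $K\subset\Om$ be nonempty and compact, and let $p>1$ and $\gamma>2$ satisfy $\dimA K<n-\gamma p$. For some $D<n-\gamma p$, the points of any ball $B_\sigma(x)$ within distance $\tau\le\sigma$ of $K$ form a set of measure at most $C\sigma^D\tau^{n-D}$. Summation over dyadic $\tau$ gives
\begin{equation}\label{aikawa}
 \int_{B_\sigma(x)}\dist(y,K)^{-\gamma p}\dd y\le C\sigma^{n-\gamma p}\qquad\text{for all }x\in\R^n\text{ and }\sigma>0.
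\end{equation}
We fix $\zeta\in C_c^\infty(\Om;[0,1])$ with $\zeta=1$ near $K$. We also fix $a\in C^\infty(\R^n)$, constant outside a compact set, with $\frac1p\le a\le1$; it will play the role of $1-\mu$. Let $G_0>0$ be the decaying fundamental solution of $-\Delta+1$ in $\R^n$. It satisfies $|\nabla^kG_0(x)|\le C_k|x|^{2-n-k}$ for all $k\ge0$. For $s\in[0,1]$ we put
\[
 \varrho(x,s):=s^{1/\gamma}+\min\{\dist(x,K),1\}.
\]

In the reversed time $s=T-t$ we look for $1/u$ in the form $as+d^\gamma$, where $d$ is a distance function to $K$ carried by the flow. The flow produces very fine structures in the region where $d^\gamma\ll s$. They hardly affect the size of $u$, and we flatten them out.

To this end, fix a smooth nondecreasing function $h$ with $h(\xi)\ge\xi$, $h=1$ on $[0,\frac12]$ and $h(\xi)=\xi$ for $\xi\ge2$. Write $[d]_\ell:=\ell h(d/\ell)$ and $[d]_0:=d$. By regularizing the distance function \cite[Chapter~VI, Theorem~2]{Stein}, we obtain $d_0\approx\min\{\dist(\cdot,K),1\}$ which is smooth off $K$, constant outside a compact set, and satisfies $|\nabla^kd_0|\le C_kd_0^{1-k}$. For $\delta\in(0,1)$, the smooth function $d_\delta:=[d_0]_\delta\approx d_0+\delta$ satisfies the same derivative bounds, uniformly in $\delta$.

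With $\iota\in(0,1)$ to be chosen later, let $\ell(s):=s^{(1+\iota)/\gamma}$ and $\Phi(d,s):=[d]_{\ell(s)}^\gamma$. We consider
\begin{equation}\label{back}
\begin{gathered}
 d_s+V\cdot\nabla d=0,\qquad d(\cdot,0)=d_\delta,\\
 V=-\nabla G_0*w,\qquad w=\frac\zeta\Theta,\qquad\Theta=as+\Phi(d,s)
\end{gathered}
\end{equation}
in $\R^n$. Here $\delta\le d\le C$, the function $w$ is compactly supported and depends smoothly on $(x,s,d)$, and $V$ is one derivative smoother than $d$. The usual iteration for transport equations in $H^k$ (compare \cite[Chapter~3]{MB}) therefore gives a local smooth solution, with $d$ constant outside a compact set. It can be continued as long as its spatial derivatives remain bounded.

We work on a compact interval of existence $[0,s_1]\subset[0,1]$. \emph{All constants in this section and the next are independent of $s_1$, $\delta$ and $\iota$.} Let $X(y,s)$ be the flow of $V$, and set
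\[
 \mathrm D:=\partial_s+V\cdot\nabla,\qquad R:=(s+d^\gamma)^{1/\gamma},\qquad z:=\frac dR\in(0,1].
\]
Then
\begin{equation}\label{basic}
 \frac sp+d^\gamma\le\Theta\le CR^\gamma,\qquad R\le C,\qquad\mathrm D\log z=-\frac1{\gamma R^\gamma}.
\end{equation}
Regarded as a function of $(x,s,d)$, the density $w$ satisfies
\begin{equation}\label{symbol}
 |\partial_x^\alpha\partial_d^jw|\le C_{\alpha,j}R^{-\gamma}d^{-j},\qquad|\partial_dw|\le CR^{-\gamma-1}.
\end{equation}
Indeed, for $j\ge1$ the derivative $\partial_d^j\Phi$ vanishes if $d<\ell/2$ and is bounded by $C_jd^{\gamma-j}$ otherwise.

\begin{lem}\label{lm:displ}
We have $|X(y,s)-y|\le Cs^{1/\gamma}$ and $R\approx\varrho+\delta$. Moreover,
\begin{equation}\label{morrey}
 \avg_{B_\sigma(x)}w(\cdot,s)\le C\max\{\sigma,R(x,s)\}^{-\gamma}\qquad\text{for all }\sigma>0.
\end{equation}
In particular, $|V|\le CR^{1-\gamma}$ and $G_0*w\le CR^{2-\gamma}$.
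\end{lem}
\begin{proof}
We have $\nabla\cdot V=w-G_0*w\le(\frac sp+d^\gamma)^{-1}$, and $d$ is constant along trajectories. Hence
\[
 \det D_yX\le\Big(1+\frac{s}{p\,d_\delta^\gamma}\Big)^p,\qquad\text{and so}\qquad w^p(X(y,s),s)\det D_yX\le d_\delta(y)^{-\gamma p}.
\]
Let $r:=s^{1/\gamma}$, and let $M\ge1$ be the least number with $|X(y,s)-y|\le Mr$ on $\R^n\times[0,s_1]$. It is finite because $V$ is bounded for fixed $\delta$. We claim that
\begin{equation}\label{lpball}
 \int_{B_\sigma(x)}w^p(\cdot,s)\le C(\sigma+Mr)^{n-\gamma p}.
\end{equation}
For the trajectories starting within distance $1$ of $K$ this follows from \eqref{aikawa}. On the others $w\le C\zeta$, so they contribute at most $C\min\{\sigma^n,1\}\le C\sigma^{n-\gamma p}$.

Now $|V(x,s)|\le C\int_0^\infty\avg_{B_\sigma(x)}w\dd\sigma$. We use $w\le p/s$ for $\sigma<\sigma_0:=M^{1-\gamma p/n}r$, and \eqref{lpball} with H\"older's inequality for $\sigma\ge\sigma_0$. This gives
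\[
 |V|\le C\Big(\frac{\sigma_0}s+\sigma_0^{1-\frac np}(Mr)^{\frac np-\gamma}+\sigma_0^{1-\gamma}\Big)\le CM^{1-\frac{\gamma p}n}s^{\frac1\gamma-1}.
\]
Integration in time yields $M\le\max\{1,CM^{1-\gamma p/n}\}$, and thus $M\le C$.

Since $d(X(y,s),s)=d_\delta(y)$, it follows that $R\approx\varrho+\delta$. As $\varrho$ is Lipschitz in $x$, we have $R(\cdot,s)\approx R(x,s)$ on $B_{cR(x,s)}(x)$. This proves \eqref{morrey} for $\sigma\le cR(x,s)$, and for larger $\sigma$ it follows from \eqref{lpball}. The last two bounds result from integrating \eqref{morrey}, since $\gamma>2$.
\end{proof}

\section{Derivative estimates}\label{sec:der}
The standard estimate for $\nabla V$ loses a logarithm of $|\nabla d|$, and the resulting inequality does not close. However, the regions where $d$ has been distorted most are those where $z$ is small, and there $w$ oscillates least. We exploit this by letting the bound for $\nabla V$ depend on $z$.

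\begin{lem}\label{lm:strain}
There is $L\ge2$ such that $|\nabla V|\le LR^{-\gamma}$ and $|\nabla d|\le Cz^{-\gamma L}$.
\end{lem}
\begin{proof}
With $L_0>0$ and $L\ge2$ to be chosen, define
\[
 \mc L(z):=L\mathrm e^{-L_0z},\qquad\mc G(z):=\gamma\int_z^1\frac{\mc L(\xi)}\xi\dd\xi.
\]
In this proof the constants do not depend on $L$ and $L_0$. By \eqref{basic}, $\mathrm D\mc G(z)=\mc L(z)R^{-\gamma}$. Also $\mathrm D|\nabla d|\le|\nabla V||\nabla d|$, and $z=1$ at $s=0$. Therefore, as long as $|\nabla V|\le\mc L(z)R^{-\gamma}$ holds in $\R^n$, we have
\begin{equation}\label{boot}
 |\nabla d|\le C\mathrm e^{\mc G(z)}.
\end{equation}
We shall show that \eqref{boot} at some time implies $|\nabla V|\le\frac12\mc L(z)R^{-\gamma}$ at that time. Since \eqref{boot} holds at $s=0$, both bounds then hold on $[0,s_1]$ by continuity, and the lemma follows.

Fix $x$ and $s$, and write $R$ and $z$ for the values at $(x,s)$. Let $B:=B_{cR}(x)$ be a ball on which $R(\cdot,s)\approx R$. By symmetry, $\nabla^2(G_0*1_B)(x)$ is a multiple of the identity, and its trace lies in $[-1,0]$. By \eqref{morrey}, the complement of $B$ contributes at most $CR^{-\gamma}$ to $\nabla V(x)$. Together with \eqref{symbol} this gives
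\begin{equation}\label{dini}
 |\nabla V(x)|\le CR^{-\gamma}+C\int_B\frac{|w(y)-w(x)|}{|y-x|^n}\dd y
 \le CR^{-\gamma}\bigg(1+\frac1R\int_B\frac{|d(y)-d(x)|}{|y-x|^n}\dd y\bigg).
\end{equation}

Let $Z(\tau):=\tau(s+\tau^\gamma)^{-1/\gamma}$ and $g:=\mc G\circ Z$. Then $g$ is nonincreasing and $|\tau g'(\tau)|\le\gamma L$. By \eqref{boot}, the function $y\mapsto\int_0^{d(y)}\mathrm e^{-g}$ is Lipschitz with constant $C$.

Suppose that $|d(y)-d(x)|>\tau$, and put $\bar\tau:=\max\{\tau,d(x)\}$. Between $d(x)$ and $d(y)$ there is then an interval of length $\tau/L$ which lies above $(1-\frac1L)\bar\tau$. Namely, take $[d(x)-\frac\tau L,d(x)]$ if $d(y)<d(x)$, and $[d(x)+\tau-\frac\tau L,d(x)+\tau]$ otherwise. On this interval $g\le g(\bar\tau)+2\gamma$. Consequently
\[
 |y-x|\ge\frac{c\tau}L\,\mathrm e^{-g(\bar\tau)}.
\]
Since $|d(y)-d(x)|\le CR$ on $B$, the layer-cake formula shows that
\begin{align*}
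 \int_B\frac{|d(y)-d(x)|}{|y-x|^n}\dd y&\le C\int_0^{CR}\Big(\log_+\frac{CLR}\tau+g(\bar\tau)\Big)\dd\tau\\
 &\le CR(1+\log L)+C\int_0^{CR}g(\bar\tau)\dd\tau.
\end{align*}
For $\tau\le CR$ we have $Z(\bar\tau)\ge\max\{z,c\tau/R\}$. So by Fubini's theorem
\[
 \int_0^{CR}g(\bar\tau)\dd\tau\le\gamma\int_z^1\frac{\mc L(\xi)}\xi\cdot\frac{R\xi}c\dd\xi\le\frac{CR}{L_0}\mc L(z).
\]
Inserting these bounds into \eqref{dini}, we obtain $C_*$, independent of $L$ and $L_0$, with
\[
 |\nabla V(x)|\le C_*R^{-\gamma}\Big(1+\log L+\frac{\mc L(z)}{L_0}\Big).
\]
It remains to take $L_0:=4C_*$, and then $L$ so large that $C_*(1+\log L)\le\frac14L\mathrm e^{-L_0}$.
\end{proof}

For higher derivatives we use the interior estimate
\begin{equation}\label{interior}
 |\nabla^kV(x)|\le C_k\Big(\sigma\sup_{B_\sigma(x)}|\nabla^kw|+\sigma^{1-k}R(x)^{-\gamma}\Big)\qquad\text{for }k\ge2\text{ and }\sigma\le cR(x).
\end{equation}
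To see it, split $w$ by a cut-off function for $B_\sigma(x)$. On the inner part, let the $k$ derivatives fall on the density, and interpolate the intermediate ones between $\sup|\nabla^kw|$ and $\sup w\le CR^{-\gamma}$. On the outer part, let them fall on the kernel and use \eqref{morrey}.

\begin{lem}\label{lm:higher}
Let $N:=\gamma(L+1)$ and $\lambda:=dz^N$. Then $|\nabla^kd|\le C_kd\lambda^{-k}$ for all $k\ge1$. In particular, the solution of \eqref{back} exists on $[0,1]$.
\end{lem}
\begin{proof}
The case $k=1$ is contained in Lemma~\ref{lm:strain}. Note that $Z$ is nondecreasing and $Z(\tau/2)\ge Z(\tau)/2$. Hence this case implies that each of $d$, $z$, $R$ and $\lambda$ is comparable on $B_{c\lambda(x)}(x)$ to its value at $x$.

Let $k\ge2$ and assume the claim for lower orders. Set $\psi:=|\nabla^kd|\lambda^k/d$ and $Y:=\sup_{\R^n\times[0,s_1]}\psi<\infty$. The chain rule and \eqref{symbol} give
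\[
 |\nabla^jw|\le CR^{-\gamma}\lambda^{-j}\quad(j<k),\qquad|\nabla^kw|\le C(1+Y)R^{-\gamma}\lambda^{-k}.
\]
Using \eqref{interior} with $\sigma=\eta\lambda$ for small $\eta>0$, we infer
\[
 |\nabla^jV|\le CR^{-\gamma}\lambda^{1-j}\quad(2\le j<k),\qquad|\nabla^kV|\le(C\eta Y+C_\eta)R^{-\gamma}\lambda^{1-k}.
\]
Differentiating the transport equation, we have
\[
 \mathrm D|\nabla^kd|\le k|\nabla V||\nabla^kd|+C\sum_{j=2}^k|\nabla^jV||\nabla^{k+1-j}d|.
\]
Moreover $\mathrm D\log\lambda=-(L+1)R^{-\gamma}$ by \eqref{basic}. For small $\eta$ it follows that
\[
 \mathrm D\psi\le R^{-\gamma}\big(kL\psi-k(L+1)\psi+C\eta Y+C_\eta\big)\le R^{-\gamma}(-2\psi+Y+C).
\]
Since $\psi\le C$ at $s=0$, we conclude that $Y\le\max\{C,\frac12(Y+C)\}$. Hence $Y\le C$.
\end{proof}

\section{An approximate solution with H\"older continuous error}\label{sec:lim}
Let $\Sigma:=(\R^n\times[0,1])\setminus(K\times\{0\})$. We call a function $f$ on a subset of $\Sigma$ \emph{tame} if there are $C,\alpha>0$ such that
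\[
 |f(P)|\le C\varrho(P)^{-C},\qquad|f(P)-f(P')|\le C\min\{\varrho(P),\varrho(P')\}^{-C}|P-P'|^\alpha
\]
whenever $|P-P'|\le1$. Sums and products of tame functions are tame, and so is $1/f$ if $f$ is tame and $f\ge c\varrho^C$.

\begin{lem}\label{lm:tame}
The following statements hold, with constants depending only on those in the hypotheses.
\begin{enumerate}
\item[(i)] If $|f|+|\nabla f|+|f_s|\le C\varrho^{-C}$ in $\Sigma$, then $f$ is tame.
\item[(ii)] If $f$ is tame and $|f|\le C\varrho^\beta$ with $\beta>0$, then $f$, extended by zero to $K\times\{0\}$, is H\"older continuous.
\item[(iii)] If $f$ is tame in $\Sigma\cap(\Ombar\times[0,s_0])$ and $0\le f\le C\varrho^{-\gamma}$, then so are $\int_\Om G(\cdot,y)f(y,s)\dd y$ and its gradient. The same holds in $\Sigma\cap(\R^n\times[0,s_0])$ with $G_0(\cdot-y)$ in place of $G(\cdot,y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $\varrho$ is bounded and H\"older continuous with exponent $1/\gamma$. Write $P=(x,s)$, $P'=(x',s')$ and $\varrho_0:=\min\{\varrho(P),\varrho(P')\}$.

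(i) If $|P-P'|\le c\varrho_0^\gamma$, integrate along the segment, on which $\varrho\approx\varrho_0$. Otherwise use the bound for $|f|$.

(ii) If $\varrho_0\ge|P-P'|^{\alpha/(2C)}$, use tameness. Otherwise both $\varrho(P)$ and $\varrho(P')$ are bounded by a positive power of $|P-P'|$.

(iii) By \eqref{aikawa}, $f(\cdot,s)$ is bounded in $L^1(\Om)$, and its mean over any ball centered at $x$ is at most $C\varrho(x,s)^{-\gamma}$. This bounds the four integrals by $C\varrho^{-\gamma}$. Splitting $\Om$ at $\dist(\cdot,K)=\tau<1$ and using \eqref{aikawa} again, we find
\[
 \|f(\cdot,s)-f(\cdot,s')\|_{L^1(\Om)}\le C\tau^{\gamma(p-1)}+C\tau^{-C}|s-s'|^\alpha.
\]
So $f$ is H\"older continuous in $s$ with values in $L^1(\Om)$. For $\sigma\ge C|x-x'|$, we split each integral at $|x-y|=\sigma$. By the kernel bounds, its values at $P$ and $P'$ differ by at most
\[
 C\sigma\varrho_0^{-\gamma}+C\sigma^{-n}|x-x'|+C\sigma^{1-n}\|f(\cdot,s)-f(\cdot,s')\|_{L^1(\Om)}.
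\]
We take for $\sigma$ a multiple of a small positive power of $|P-P'|$.
\end{proof}

\begin{lem}\label{lm:approx}
There are $\beta\in(0,1]$ and a function $\Theta\approx\varrho^\gamma$ on $\R^n\times[0,1]$ such that $\Theta$, $\nabla\Theta$, $\nabla^2\Theta$ and $\Theta_s$ are tame in $\Sigma$. Moreover, $v_0:=G_0*(\zeta/\Theta)$ and $\mc E:=\Theta_s-\nabla v_0\cdot\nabla\Theta-a$ satisfy
\begin{equation}\label{error}
 |\mc E|+|\nabla\Theta|+|\nabla^2\Theta|+\frac{|\nabla\Theta|^2}\Theta+\Theta v_0\le C\varrho^\beta\qquad\text{in }\Sigma.
\end{equation}
\end{lem}
\begin{proof}
As $N$ does not depend on $\iota$, we can fix $\iota$ so small that $\iota':=(N+1)\iota$ satisfies $2(1+\iota')<\gamma$. We first consider the solutions of \eqref{back}.

The spatial derivatives of $\Phi(d,s)$ vanish unless $d\ge\ell/2$. In that region $z\ge cR^\iota$, as one sees by distinguishing whether $d\ge s^{1/\gamma}$ or not. Lemma~\ref{lm:higher} bounds the $k$-th derivatives there by $Cd^\gamma\lambda^{-k}\le CR^{\gamma-k}z^{-(N+1)k}$. Hence
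\begin{equation}\label{thetader}
 |\nabla^k\Theta|\le C_kR^{\gamma-k(1+\iota')}\qquad\text{for all }k\ge0.
\end{equation}
Since $\mathrm Dd=0$, the error is
\[
 \mc E=\mathrm D\Theta-a=sV\cdot\nabla a+\Phi_s(d,s).
\]
The first term is at most $CR$ in modulus by Lemma~\ref{lm:displ}. The second vanishes unless $d<2\ell$, and it is at most $C\ell^\gamma/s=Cs^\iota$. Also $\Theta v_0\le CR^2$. Thus \eqref{error} holds with $\varrho+\delta$ in place of $\varrho$ and with $\beta:=\min\{1,\gamma\iota,\gamma-2-2\iota'\}$.

We next check tameness, uniformly in $\delta$. Call a function polynomially bounded if it is at most $C\varrho^{-C}$ in modulus. All spatial derivatives of $V$ are polynomially bounded, by Lemmas~\ref{lm:displ} and \ref{lm:strain}, \eqref{interior} and \eqref{thetader}. The same holds for all spatial derivatives and for the first time derivative of the composite function $\Phi_s(d,s)$. Indeed, $R^\gamma\approx s$ on its support, derivatives of $d$ enter only where $d\approx\ell$, and $d_s=-V\cdot\nabla d$. So all spatial derivatives of $\Theta_s=a+\mc E-V\cdot\nabla\Theta$ are polynomially bounded too. By Lemma~\ref{lm:tame}~(i), $\Phi_s(d,s)$ and all $\nabla^k\Theta$ are tame. Then $w$ is tame, $V$ is tame by Lemma~\ref{lm:tame}~(iii), and hence so is $\Theta_s$.

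By the Arzel\`a--Ascoli theorem, $\Theta$, $\nabla\Theta$, $\nabla^2\Theta$, $\Theta_s$, $v_0$ and $V$ converge locally uniformly in $\Sigma$ along a sequence $\delta\to0$. Since $w\le C\zeta\varrho^{-\gamma}$, dominated convergence shows that the relations $v_0=G_0*(\zeta/\Theta)$ and $V=-\nabla v_0$ persist in the limit. So do all the estimates.
\end{proof}

\section{\texorpdfstring{Conclusion: Proofs of Theorems~\ref{th:upper} and \ref{th:lower}}{Conclusion: Proofs of the main results}}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $p>1$ satisfy $p(1-m)<1$, and let $x_*\in K$. In the notation of Section~\ref{sec:count}, take a maximal $\frac r8$-separated subset of $\pi^{-1}(\mc B)\cap B_{\rho_*/8}$. The balls of radius $\frac r{16}$ around its points are disjoint and lie in the set estimated in Lemma~\ref{lm:count}. So there are at most $Cr^{2p-n}$ such points. Finitely many of the neighbourhoods $\pi(B_{\rho_*/8})$ cover $K$, whence
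\[
 1\le N(K,r)\le Cr^{2p-n}\qquad\text{for all small }r>0.
\]
Thus $0\le\dimM K\le n-2p$ for every admissible $p$. This forces $m<1$, and letting $p\nearrow\frac1{1-m}$ gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We may assume $\eps$ to be so small that $m+\eps<1$ and that $p:=(1-m-\eps)^{-1}$ satisfies $\dimA K<n-2p$. Choose $\gamma>2$ with $\dimA K<n-\gamma p$. In case (i), take $\mu_1\in C^\infty(\Ombar)$ with $|\mu_1-\mu_0-\frac\eps2|<\frac\eps4$. In case (ii), take $\mu_1:=\mu_0$. We can then choose the function $a$ of Section~\ref{sec:back} so that $a=1-\mu_1$ near $K$.

Let $\Theta$, $v_0$ and $\mc E$ be as in Lemma~\ref{lm:approx}. Let $g\in C^\infty(\Ombar)$ vanish near $K$ and satisfy $\partial_\nu g=0$. Define
\[
 \vartheta:=\zeta\Theta+1-\zeta+sg,\qquad\tilde v(x,s):=\int_\Om\frac{G(x,y)}{\vartheta(y,s)}\dd y.
\]
Then $\partial_\nu\vartheta=0$, and $\vartheta\approx\varrho^\gamma$ on $\Ombar\times[0,s_0]$ for some $s_0>0$. Set
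\[
 \tilde\mu:=1-\vartheta_s+\nabla\vartheta\cdot\nabla\tilde v-\Delta\vartheta+\frac{2|\nabla\vartheta|^2}\vartheta-\vartheta\tilde v.
\]
For $T\in(0,s_0]$, the functions $u(x,t):=1/\vartheta(x,T-t)$ and $v(x,t):=\tilde v(x,T-t)$ have the regularity of a classical solution. They satisfy \eqref{system:v}, the boundary conditions and \eqref{profile}. Using $\Delta v=v-u$, one checks directly that
\begin{equation}\label{exact}
 u_t=\Delta u-\nabla\cdot(u\nabla v)-\tilde\mu(x,T-t)\,u^2.
\end{equation}

By Lemmas~\ref{lm:tame} and \ref{lm:approx}, $\tilde\mu$ is tame. In a neighbourhood of $K$ we have $\zeta=1$, $g=0$ and $a=1-\mu_1$. There $e:=\tilde v-v_0$ solves $\Delta e=e$ and is bounded in $L^1$ uniformly in $s$. Hence $|e|+|\nabla e|\le C$ in a smaller neighbourhood, in which
\[
 \tilde\mu-\mu_1=-\mc E+\nabla\Theta\cdot\nabla e-\Delta\Theta+\frac{2|\nabla\Theta|^2}\Theta-\Theta(v_0+e).
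\]
By \eqref{error}, and since $\varrho\ge c$ outside this neighbourhood,
\begin{equation}\label{final}
 |\tilde\mu-\mu_1|\le C\varrho^\beta\qquad\text{in }\Sigma\cap(\Ombar\times[0,s_0]).
\end{equation}
By Lemma~\ref{lm:tame}~(ii), $\tilde\mu$ extends to a H\"older continuous function on $\Ombar\times[0,s_0]$ which equals $\mu_1$ on $K\times\{0\}$. In the same way $\vartheta$ is H\"older continuous.

To prove (ii), take $g=0$ and $\kappa(x,t):=(\mu_0(x)-\tilde\mu(x,T-t))\,u(x,t)$. Then \eqref{exact} is \eqref{system:u} with $\mu=\mu_0$. By \eqref{final}, $|\kappa|\le C\varrho^{\beta-\gamma}\le C(T-t)^{\beta/\gamma-1}$.

To prove (i), set $\mu(\cdot,t):=(\tilde\mu+\kappa\vartheta)(\cdot,T-t)$. Then \eqref{exact} is again \eqref{system:u}, and $\mu$ has the asserted regularity. Since $\vartheta(\cdot,0)$ and $\tilde v(\cdot,0)$ do not depend on $g$, we have
\[
 (\tilde\mu+\kappa\vartheta)(\cdot,0)-\mu_1=f_0-g,
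\]
where $f_0\in C^0(\Ombar)$ is independent of $g$ and vanishes on $K$. Smooth functions with zero normal derivative are dense in $C^0(\Ombar)$. Cutting off an approximation of $f_0$ near $K$, we find an admissible $g$ with $|f_0-g|<\frac\eps8$. By uniform continuity, $|\mu-\mu_1|<\frac\eps4$ in $\Ombar\times[0,T]$ if $T$ is small. Hence $\mu_0\le\mu\le\mu_0+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $m<1$, the inequality $d<n-\frac2{1-m}$ is equivalent to $m<\frac{n-d-2}{n-d}$, and likewise for the reverse inequalities. So (i) follows from Theorem~\ref{th:upper}, and (ii) from Theorem~\ref{th:lower} with $\mu_0\equiv m$. For the last statement, apply (ii) to a point or to a small copy of the product of $n$ self-similar Cantor sets with two pieces and ratio $2^{-n/d}$. Then apply Theorem~\ref{th:upper} to $K=\mc B$.
\end{proof}

\begin{thebibliography}{99}\small
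\bibitem{AS} D.~G. Aronson and J.~Serrin. Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Rational Mech. Anal.}, 25:81--122, 1967.
\bibitem{BFLM} T.~Black, M.~Fuest, J.~Lankeit and M.~Mizukami. Possible points of blow-up in chemotaxis systems with spatially heterogeneous logistic source. arXiv:2209.14184.
\bibitem{BDPM} F.~Buseghin, J.~D\'avila, M.~del Pino and M.~Musso. Finite-time blow-up for the three dimensional axially symmetric Keller--Segel system. arXiv:2508.08103.
\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 35:771--831, 1982.
\bibitem{CHM} T.~Cazenave, Z.~Han and Y.~Martel. Blowup on an arbitrary compact set for a Schr\"odinger equation with nonlinear source term. arXiv:1906.02983.
\bibitem{CMZ} T.~Cazenave, Y.~Martel and L.~Zhao. Solutions blowing up on any given compact set for the energy subcritical wave equation. arXiv:1812.03949.
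\bibitem{Fraser} J.~M. Fraser. \emph{Assouad Dimension and Fractal Geometry}. Cambridge University Press, 2020.
\bibitem{F20} M.~Fuest. Finite-time blow-up in a two-dimensional Keller--Segel system with an environmental dependent logistic source. arXiv:1905.04513.
\bibitem{F21} M.~Fuest. Approaching optimality in blow-up results for Keller--Segel systems with logistic-type dampening. arXiv:2007.01184.
\bibitem{FLM} M.~Fuest, J.~Lankeit and M.~Mizukami. Location of blow-up points in fully parabolic chemotaxis systems with spatially heterogeneous logistic source. arXiv:2406.11746.
\bibitem{HNS} T.~Y. Hou, V.~T. Nguyen and P.~Song. Axisymmetric type II blowup solutions to the three-dimensional Keller--Segel system. arXiv:2502.19775.
\bibitem{IS} T.~B. Issa and W.~Shen. Dynamics in chemotaxis models of parabolic-elliptic type on bounded domain with time and space dependent logistic sources. \emph{SIAM J. Appl. Dyn. Syst.}, 16:926--973, 2017.
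\bibitem{KS} K.~Kang and A.~Stevens. Blowup and global solutions in a chemotaxis-growth system. \emph{Nonlinear Anal.}, 135:57--72, 2016.
\bibitem{Kras} Ju.~P. Krasovski\u{\i}. Isolation of singularities of the Green's function. \emph{Math. USSR-Izv.}, 1:935--966, 1967.
\bibitem{LWZ} J.~Liu, Y.~Wang and T.~Zhou. Finite time blowup for Keller--Segel equation with logistic damping in three dimensions. arXiv:2504.12231.
\bibitem{MB} A.~J. Majda and A.~L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.
\bibitem{SS} R.~B. Salako and W.~Shen. Parabolic-elliptic chemotaxis model with space-time-dependent logistic sources on $\R^N$. I. Persistence and asymptotic spreading. \emph{Math. Models Methods Appl. Sci.}, 28:2237--2273, 2018.
\bibitem{Scheffer} V.~Scheffer. Nearly one dimensional singularities of solutions to the Navier--Stokes inequality. \emph{Comm. Math. Phys.}, 110:525--551, 1987.
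\bibitem{SeSu} T.~Senba and T.~Suzuki. Chemotactic collapse in a parabolic-elliptic system of mathematical biology. \emph{Adv. Differential Equations}, 6:21--50, 2001.
\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{TW} J.~I. Tello and M.~Winkler. A chemotaxis system with logistic source. \emph{Comm. Partial Differential Equations}, 32:849--877, 2007.
\bibitem{Vasseur} A.~Vasseur. Higher derivatives estimate for the 3D Navier--Stokes equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1189--1204, 2010.
\bibitem{Yang} J.~Yang. Construction of maximal functions associated with skewed cylinders generated by incompressible flows and applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 39:793--818, 2022.
\end{thebibliography}

\end{document}
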